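\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\setlist{nosep}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\MZ}{\mathcal{M}_1(\mathcal{Z})}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bg}{\bar\gamma}

\title{Global stability and large deviations of the invariant measure of mean-field backoff systems at every load}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper considers the mean-field model of backoff protocols that underlies Bianchi's fixed-point analysis of IEEE 802.11. Global stability of the fixed point has been known at low load, and has been conjectured for all nonincreasing attempt rates. We disprove the conjecture. We then show that the fixed point is globally stable when the attempt rates are nonincreasing and convex. This covers binary exponential backoff at every load, with unlimited retries, a maximal window, or a retry limit, and it shows that Bianchi's formula is asymptotically exact. The proof rests on a change of variables that turns the McKean-Vlasov equation into a cooperative system with a conserved quantity. For countably many backoff stages we also prove the large deviation principle for the invariant measures. Its rate function is the infinite-horizon quasipotential, which equals the lower semicontinuous envelope of the Freidlin-Wentzell quasipotential. For exponential backoff the two quasipotentials differ.
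\end{abstract}

\section{Introduction}

Many results on the invariant measures of mean-field particle systems assume that the limiting dynamics has a globally asymptotically stable equilibrium. Under this hypothesis, Yasodharan and Sundaresan~\cite{YS} proved a large deviation principle (LDP) for a class of countable-state systems. They also showed by examples that the Freidlin-Wentzell quasipotential need not be the rate function. Their transition graph, in which a particle either moves up by one or returns to $0$, comes from backoff protocols for wireless networks.

The main such protocol, exponential backoff, lies outside their theory for two reasons. Its rates of return to $0$ are not bounded below, and the global stability of its equilibrium has been established only at low load. The second gap matters beyond large deviations, since global stability is what justifies Bianchi's widely used fixed-point formula for the throughput of IEEE 802.11~\cite{Bianchi,BL,CLJ}. This paper closes both gaps.

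We first describe the model. Let $\Z=\{0,1,\dots,K\}$, $1\le K\le\infty$, be the set of backoff stages, with $\Z$ the set of nonnegative integers if $K=\infty$. Let $\MZ$ be the space of probability measures on $\Z$ with the total variation metric. A particle in stage $z$ attempts a transmission at rate $q_z>0$. If the empirical measure of the $N$ particles is $\xi$, the attempt collides with probability $\Gamma(A(\xi))$, where
\[
A(\xi)=\sum_{z\in\Z}q_z\xi(z).
\]
The standard choice is $\Gamma(A)=1-e^{-A}$. A success sends the particle to $0$. A collision sends it to $z+1$, which is read as $0$ if $z=K$; thus a finite $K$ is a retry limit. Each particle therefore has the generator $L_\gamma$ with $\gamma=\Gamma(A(\xi))$, where
\[
L_\gamma f(z)=q_z\bigl[\gamma f(z+1)+(1-\gamma)f(0)-f(z)\bigr].
\]
Let $\mu^N$ denote the empirical measure process, and $\wp^N$ its invariant measure when one exists. As $N\to\infty$, $\mu^N$ follows the McKean-Vlasov equation
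\begin{equation}\label{eq:mve}
\dot x_t=L^*_{\Gamma(A(x_t))}x_t .
\end{equation}

Equation~\eqref{eq:mve} with $\Gamma(A)=1-e^{-A}$ is also the limit of the \emph{slotted system}~\cite{BMP,SGK,BL}. There, time is divided into slots of length $1/N$. In each slot a particle in stage $z$ attempts with probability $q_z/N$, and it succeeds if no other particle attempts. With an initial contention window of $W_0$ slots we have $q_0\approx 2N/W_0$, so $q_0$ measures the load.

The nonzero nonnegative equilibria of~\eqref{eq:mve} are those measures
\[
\xi^A(z)=\frac{A\,\Gamma(A)^z}{q_z\sum_{k\in\Z}\Gamma(A)^k},\qquad A>0,
\]
whose total mass $m(A)$ is finite. The equation $m(A)=1$ is Bianchi's fixed-point equation. If $q$ is nonincreasing and $\Gamma$ is nondecreasing, then $m$ is strictly increasing where it is finite, so there is at most one root $A^*$~\cite{KAMG}. We write $\xi^*=\xi^{A^*}$ and $\gamma^*=\Gamma(A^*)$.

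Let $S$ be the process-level large deviations rate function, recalled in~\eqref{eq:S}. The finite-horizon and infinite-horizon quasipotentials are
\begin{align*}
V(\xi)&=\inf\{S_{[0,T]}(\varphi):\ \varphi_0=\xi^*,\ \varphi_T=\xi,\ T>0\},\\
W(\xi)&=\inf\{S_{(-\infty,0]}(\varphi):\ \varphi_t\to\xi^*\text{ as }t\to-\infty,\ \varphi_0=\xi\}.
\end{align*}
Let $\bar V$ denote the lower semicontinuous envelope of $V$.

\subsection{A counterexample}

Cho, Le Boudec and Jiang~\cite{CLJ} conjectured that $\xi^*$ is globally stable whenever $K<\infty$ and $q$ is nonincreasing. This is false, even if the attempt rate is halved just once.

\begin{proposition}\label{prop:counter}
Let $\Gamma(A)=1-e^{-A}$. For every sufficiently large multiple $n$ of $3$ there is $c>0$ with the following property. If $K=n-1$, $q_z=2c$ for $z<2n/3$, and $q_z=c$ for $z\ge 2n/3$, then the unique equilibrium $\xi^*$ is linearly unstable. The solution of~\eqref{eq:mve} fails to converge for Lebesgue almost every initial condition in $\MZ$.
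\end{proposition}

The feedback in~\eqref{eq:mve} is negative: more attempts cause more collisions, which lower the attempt rates. But long stretches of equal rates act as delays, and the delayed feedback can oscillate. Some condition on the shape of $q$ is therefore needed.

\subsection{Assumptions and main results}

\subsubsection{Assumptions}

\begin{enumerate}[label=(A\arabic*)]
\item $\Gamma:[0,\infty)\to[0,1)$ is nondecreasing, Lipschitz, and positive on $(0,\infty)$.
\item $q$ is nonincreasing and convex: $q_{z-1}-q_z\ge q_z-q_{z+1}\ge0$ for $z\in\Z\setminus\{0\}$, where $q_{K+1}=0$ if $K<\infty$.
\item If $K=\infty$, then $A^*$ exists and $\gamma^*<r:=\liminf_{z\to\infty}q_{z+1}/q_z$.
\end{enumerate}
\smallskip
For $K<\infty$ we also allow the following substitute for (A2).
\smallskip
\begin{enumerate}[label=(A\arabic*$'$),start=2]
\item $2\le K<\infty$, $\Gamma(A)=1-e^{-A}$, $q_K\le q_{K-1}$, and (A2) holds for the system with retry limit $K-1$ and rates $q_0,\dots,q_{K-1}$.
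\end{enumerate}
\smallskip

Under (A1), the remaining assumptions hold \emph{for every} $q_0>0$ in each of the following cases.
\begin{itemize}
\item Exponential backoff, $q_z=q_0b^{-z}$ with $b>1$ and $K=\infty$. Here $m(A)=A(1-\gamma)/(q_0(1-b\gamma))$ with $\gamma=\Gamma(A)$, so $m$ reaches $1$ while $\gamma<1/b=r$.
\item Bianchi's model with a maximal window, $q_z=q_02^{-\min(z,z_0)}$, and polynomial backoff, $q_z=q_0(1+z)^{-p}$ with $p>0$. Here $K=\infty$ and $r=1$.
\item Binary backoff with a retry limit, $q_z=q_02^{-z}$ and $K<\infty$. This includes the windows $16,32,\dots,1024$ of 802.11a/g.
\item For $\Gamma(A)=1-e^{-A}$, the same protocol with its last window used twice, which satisfies (A2$'$). This includes the windows $32,64,\dots,1024,1024$ of 802.11b.
\end{itemize}

\subsubsection{Main results}

For a finite signed measure $x$ on $\Z$ define
\begin{equation}\label{eq:norm}
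U_j(x)=\sum_{z\ge j}q_zx(z),\qquad w_0=\frac1{q_0},\quad w_j=\frac1{q_j}-\frac1{q_{j-1}},\qquad \|x\|_*=\sum_{j\in\Z}w_j|U_j(x)|.
\end{equation}

\begin{theorem}\label{thm:stability}
Assume (A1)--(A3).
\begin{enumerate}[label=(\roman*)]
\item For any two solutions $x,y$ of~\eqref{eq:mve} in $\MZ$, the distance $\|x_t-y_t\|_*$ is nonincreasing. If $q_{\min}=\inf_{z\in\Z} q_z>0$, it decays exponentially at rate at least $(1-\Gamma(q_0))q_{\min}^2/q_0$.
\item Every solution in $\MZ$ converges to $\xi^*$, uniformly over compact sets of initial conditions. In particular, $\xi^*$ is globally asymptotically stable.
\end{enumerate}
Statement (ii) also holds with (A2$'$) in place of (A2).
\end{theorem}

\begin{corollary}\label{cor:slotted}
Let $\Gamma(A)=1-e^{-A}$, and assume either (A2) and (A3), or (A2$'$). For all large $N$ the slotted system has a unique invariant law. Under this law, as $N\to\infty$, any fixed number of particles become independent with common law $\xi^*$, and the throughput per slot converges to Bianchi's value $A^*e^{-A^*}$.
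\end{corollary}

\begin{theorem}\label{thm:ldp}
Assume (A1)--(A3) and $K=\infty$. For all large $N$ the invariant measure $\wp^N$ exists and is unique. The family $\{\wp^N\}$ satisfies the LDP on $\MZ$ with the good rate function $W=\bar V$, which vanishes only at $\xi^*$. If $q_z=q_0b^{-z}$ with $b>1$, there are points where $V=\infty$ and $W$ is arbitrarily small.
\end{theorem}

For $K<\infty$, the LDP follows from Theorem~\ref{thm:stability} and the finite-state result of Borkar and Sundaresan~\cite{BS}.

The key observation is that~\eqref{eq:mve} is cooperative in the coordinates $U_j$. The negative feedback acts only on $U_0=A$, and it is a function of $U_0$, so it is a diagonal term. Convexity of $q$ gives the other terms the right sign. Since the total mass is $\sum_jw_jU_j$ with $w_j\ge0$, the flow contracts $\|\cdot\|_*$.

For exponential backoff with $K=\infty$, more work is needed. There is no uniform rate of contraction, and at high load the collision probability can exceed the threshold $r$, beyond which a single particle is not positive recurrent. We show that the limiting dynamics brings the collision probability below $r$ in a time that does not depend on the initial condition. We then show that later excursions of the particle system above $r$ are too rare to affect exponential tightness.

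\subsection{Discussion and future directions}

Yasodharan and Sundaresan~\cite{YS} asked, for their class of systems, whether the two definitions of the quasipotential agree. For backoff systems, Theorem~\ref{thm:ldp} shows that they agree up to lower semicontinuous regularisation, and in general no further. For exponential backoff, lifting a particle to stage $z$ costs order $z^2$ in bounded time, but only order $z$ if time of order $b^z$ is available.

Our results concern identical stations in the mean-field scaling. The change of variables does not apply to several classes of stations, and we leave that case open. Proposition~\ref{prop:counter} needs a large number of stages, and it is a statement about the limiting dynamics. We do not determine the limit of $\wp^N$ in that example.

\subsection{Related literature}

Kumar et al.~\cite{KAMG} proved uniqueness of the fixed point for nonincreasing rates. Bena\"im and Le Boudec~\cite{BL} stressed that uniqueness alone does not justify the fixed-point method, whereas global stability does. Global stability was proved by Sharma, Ganesh and Key~\cite{SGK} for $K=1$, by Bordenave, McDonald and Prouti\`ere~\cite{BMP} for binary backoff with $K=\infty$ and $q_0<\log2$, and by Cho, Le Boudec and Jiang~\cite{CLJ} for $K<\infty$ and $\max_zq_z\le1$. The last condition allows about $W_0/2$ stations, that is, $8$ in 802.11a/g and $16$ in 802.11b. To our knowledge, stability at all loads was open. The paper~\cite{CLJ} also contains an oscillating example, with two classes of stations and non-monotone rates.

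The principle that order preservation and a conservation law imply $L^1$ contraction is due to Crandall and Tartar~\cite{CT}. See Mierczy\'nski~\cite{Mie} for cooperative systems with a first integral, and Van Houdt~\cite{VH} for the use of tailored partial orders in mean-field queueing models. What is new here is the order itself.

To identify the rate function we pass to large deviation limits in the invariance equation, as in~\cite{BS} and Puhalskii~\cite{Puh}. The continuity assumptions of~\cite{Puh} fail in our setting. We replace them by a small cost connection property, an approach that goes back to Sowers~\cite{Sow}. Our construction adapts the constant-velocity mass transfers of~\cite{YS} to unbounded time horizons. A lower semicontinuous form of the quasipotential was used for stochastic wave equations by Martirosyan~\cite{Mar}.

\subsection{Organisation}

Section~\ref{sec:prelim} contains preliminaries, and Section~\ref{sec:stability} proves Theorem~\ref{thm:stability}. Section~\ref{sec:tight} treats existence and exponential tightness of the invariant measures, and proves Corollary~\ref{cor:slotted}. Section~\ref{sec:quasi} studies the quasipotential, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:ldp}. Section~\ref{sec:counter} proves Proposition~\ref{prop:counter}.

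\section{Preliminaries}\label{sec:prelim}

\subsection{Frequently used notation}

We write $|x|=\sum_z|x(z)|$, $\ip{x}{f}=\sum_zx(z)f(z)$, and $s=1-\Gamma(q_0)>0$. Thus $1-\Gamma(A(x))\ge s$ whenever $x\ge0$ and $|x|\le1$. Equation~\eqref{eq:mve} is a locally Lipschitz equation in $\ell^1$ that preserves positivity and mass. Since $w_j\ge0$ and $\sum_{j\le z}w_j=1/q_z$,
\begin{equation}\label{eq:mass}
\sum_jw_jU_j(x)=\sum_zx(z),\qquad |A(x)|/q_0\le\|x\|_*\le|x|.
\end{equation}
If $K=\infty$, then $U_j(\xi^A)=A\Gamma(A)^j$, which increases with $A$. Moreover $m$ is finite and continuous on $\{A:\Gamma(A)<r\}$. The letters $C$ and $c$ denote positive constants whose values may change from line to line.

\subsection{Process-level large deviations}

Let $K=\infty$. For an edge $e=(z,z+1)$, or $e=(z,0)$ with $z\ge1$, put $\rho_e(\xi)=\xi(z)q_z\gamma$ or $\rho_e(\xi)=\xi(z)q_z(1-\gamma)$ respectively, where $\gamma=\Gamma(A(\xi))$. Let $\ell(j\mid\rho)=j\log(j/\rho)-j+\rho$. The cost of a trajectory on a time interval $I$ is
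\begin{equation}\label{eq:S}
S_I(\varphi)=\inf\int_I\sum_e\ell\bigl(j_e(t)\mid\rho_e(\varphi_t)\bigr)\,dt .
\end{equation}
The infimum is over fluxes $j\ge0$ with $\dot\varphi=\sum_{e=(z,z')}j_e(\delta_{z'}-\delta_z)$, and the cost is infinite if $\varphi$ is not absolutely continuous. This is the non-variational form of the rate function used in~\cite{Leo,YS}. It is additive in $I$ and vanishes exactly on solutions of~\eqref{eq:mve}.

Let $p\in C^1([t_1,t_2];\ell^\infty)$ and $\gamma_t=\Gamma(A(\varphi_t))$. The inequality $ju\le\ell(j\mid\rho)+\rho(e^u-1)$ gives
\begin{equation}\label{eq:fenchel}
\ip{\varphi_{t_2}}{p_{t_2}}-\ip{\varphi_{t_1}}{p_{t_1}}\le S_{[t_1,t_2]}(\varphi)+\int_{t_1}^{t_2}\ip{\varphi_t}{\partial_tp_t+e^{-p_t}L_{\gamma_t}e^{p_t}}\,dt .
\end{equation}

We use the following standard result. Suppose $\Gamma(A(\cdot))$ is replaced by a deterministic continuous function $g:[0,T]\to(0,1)$, so that the particles are independent with bounded rates. If the initial empirical measures converge to $\nu$, then $\mu^N$ satisfies the LDP on $D([0,T],\MZ)$. The rate function is~\eqref{eq:S} with $\gamma=g(t)$ on $\{\varphi_0=\nu\}$, and is infinite elsewhere. See~\cite{Leo}, together with~\cite[Theorem~3.5]{DG} for converging initial conditions, as in~\cite[Appendix~A]{YS}.

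\begin{proposition}\label{prop:path}
Assume (A1) and (A2), and fix $T>0$.
\begin{enumerate}[label=(\alph*)]
\item If $\mu^N_0=\nu_N\to\nu$, then $\mu^N$ satisfies the LDP on $D([0,T],\MZ)$ with rate function $S_{[0,T]}$ on $\{\varphi_0=\nu\}$, and $\infty$ elsewhere.
\item For compact $\mathcal K\subset\MZ$ and $M<\infty$, the set $\{\varphi:\varphi_0\in\mathcal K,\ S_{[0,T]}(\varphi)\le M\}$ is compact.
\item If $S_{[0,T]}(\varphi)<\infty$ and $\xi_k\to\varphi_0$, there are $\varphi^k\to\varphi$ with $\varphi^k_0=\xi_k$ and $\limsup_kS_{[0,T]}(\varphi^k)\le S_{[0,T]}(\varphi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The attempts can be obtained by thinning $N$ independent Poisson clocks of rate $q_0$, and upward steps have size one. Hence $\mu^N$ is exponentially tight, with continuous limit trajectories. Also, for each $M$, the probability of more than $C_MN$ jumps is at most $e^{-MN}$.

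Fix a continuous $\varphi$. The function $g(t)=\Gamma(A(\varphi_t))$ stays in a compact subset of $(0,1)$. Consider the event that $\mu^N$ stays within $\delta$ of $\varphi$ and makes at most $C_MN$ jumps. On this event, the log-likelihood ratio between our system and the independent system driven by $g$ is at most $C\delta(C_M+T)N$ in absolute value. So the two systems have the same small-ball exponents at $\varphi$, which proves (a).

Parts (b) and (c) follow from (a) by a diagonal argument. For (b), let $\varphi^k$ lie in the given set, with $\varphi^k_0\to\nu$. Choose $N_k\uparrow\infty$ and initial conditions within $1/k$ of $\varphi_0^k$, so that the $1/k$-ball around $\varphi^k$ has probability at least $e^{-N_k(M+1/k)}$. Exponential tightness along $N_k$ gives a limit point of $\varphi^k$, and the upper bound shows that its cost is at most $M$.

If (c) fails, then along a subsequence all trajectories from $\xi_k$ in some closed ball around $\varphi$ cost at least $S_{[0,T]}(\varphi)+2\varepsilon$. Choose $N_k\uparrow\infty$ and initial conditions within $1/k$ of $\xi_k$, so that this ball has probability at most $e^{-N_k(S_{[0,T]}(\varphi)+\varepsilon)}$. This contradicts the lower bound in (a).
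\end{proof}

\section{The McKean-Vlasov equation: Contraction and global stability}\label{sec:stability}

\subsection{The cooperative form}

Let $\dot x=L_\gamma^*x$, and put $a_z=q_zx(z)$ and $u_j=U_j(x)$. Then $\dot a_z=q_z(\gamma a_{z-1}-a_z)$ for $z\ge1$. Define
\[
h_z=q_z-\gamma q_{z+1},\qquad c_k=h_{k-1}-h_k=(q_{k-1}-q_k)-\gamma(q_k-q_{k+1}).
\]
By (A2),
\begin{equation}\label{eq:ck}
h_z\ge(1-\gamma)q_z,\qquad c_k\ge(1-\gamma)(q_{k-1}-q_k)\ge0,\qquad\sum_kc_k\le q_0 .
\end{equation}
For $j\ge1$ we have $\dot u_j=\gamma q_ja_{j-1}-\sum_{z\ge j}h_za_z$. Summation by parts, and the same computation for $j=0$, give
\begin{align}
\dot u_j&=\gamma q_ju_{j-1}-(\gamma q_j+h_j)u_j+\sum_{k>j}c_ku_k,\qquad j\ge1,\label{eq:uj}\\
\dot u_0&=q_0\bigl((1-\gamma)u_0+\gamma u_K\bigr)-h_0u_0+\sum_{k\ge1}c_ku_k,\label{eq:u0}
\end{align}
where $u_K=0$ if $K=\infty$. Write this system as $\dot u=M(\gamma)u$. It has three properties.
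\begin{enumerate}[label=(P\arabic*)]
\item The off-diagonal entries of $M(\gamma)$ are nonnegative, and its absolute row sums are bounded.
\item $\sum_jw_jM_{jk}(\gamma)=0$ for every $k$. This follows from~\eqref{eq:mass} and conservation of mass, applied to the finitely supported $x$ for which $U(x)$ is the $k$th unit vector.
\item $M(\gamma)$ is affine in $\gamma$. Its derivative $M'$ satisfies $(M'U(x))_j=\sum_{z\ge j}q_za_{z-1}\ge0$ for $j\ge1$ and $x\ge0$. Also $\sum_jw_j(M'U(x))_j=0$, again by conservation of mass.
\end{enumerate}

\begin{lemma}\label{lem:contraction}
Assume (A1) and (A2). Let $x$ and $y$ be nonnegative summable solutions of~\eqref{eq:mve} with $|x_t|\le1$. Put $\delta=U(x_t)-U(y_t)$. Let $\sigma=1$ if $\delta_0\ge0$, and $\sigma=-1$ otherwise. Then, for almost every $t$,
\begin{equation}\label{eq:diss}
\frac d{dt}\|x_t-y_t\|_*\le-\frac{2s}{q_0}\sum_{k\ge1}(q_{k-1}-q_k)(\sigma\delta_k)^- .
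\end{equation}
If a source term $R_t\in\ell^1$ is added to the equation for $x$, and $x$ stays nonnegative with $|x_t|\le1$, the bound increases by at most $|R_t|$.
\end{lemma}

\begin{proof}
Let $\gamma_x$ and $\gamma_y$ be the two collision probabilities. Since $A=U_0$, (A1) gives $\gamma_x-\gamma_y=\beta_t\delta_0$ with $\beta_t\ge0$ bounded. Hence
\[
\dot\delta=M(\gamma_x)\delta+\beta_t\delta_0\,M'U(y_t)=:G\delta .
\]
The second term changes only column $0$ of $M(\gamma_x)$. By (P1)--(P3), the matrix $G$ has a bounded diagonal and nonnegative off-diagonal entries, and $\sum_jw_jG_{jk}=0$ for all $k$.

Let $\sigma_j=1$ if $\delta_j\ge0$, and $\sigma_j=-1$ otherwise. For almost every $t$ we have $\frac d{dt}|\delta_j|=\sigma_j\dot\delta_j$. Therefore
\begin{equation}\label{eq:kato}
\frac d{dt}\sum_jw_j|\delta_j|=\sum_{j,k}w_j\sigma_jG_{jk}\delta_k=-\sum_k\sum_{j\ne k}w_jG_{jk}\bigl(|\delta_k|-\sigma_j\delta_k\bigr).
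\end{equation}
The sums converge absolutely, because $\sum_jw_j|G_{jk}|=2w_k|G_{kk}|$. Every term of the last double sum is nonnegative. Keep those with $j=0$, and use $G_{0k}\ge c_k$ and~\eqref{eq:ck}. This gives~\eqref{eq:diss}. A source adds at most $\|R_t\|_*\le|R_t|$.
\end{proof}

\subsection{A uniform bound on the attempt rate}

In this subsection $K=\infty$ and (A1)--(A3) hold. Fix $A'>A^*$ with $\gamma':=\Gamma(A')<r$. Let $\xi'=\xi^{A'}$, whose mass is $1+\eta$ with $\eta>0$.

Given a solution $x$ in $\MZ$ and a time $t_1$, write $x_t=y_t+v_t$ for $t\ge t_1$. Here $v$ is the mass that has had no success since $t_1$. That is, $v_{t_1}=x_{t_1}$, and $v$ solves the linear equation with $\gamma_t=\Gamma(A(x_t))$ and with no inflow into state $0$. Both $y$ and $v$ are nonnegative.

\begin{lemma}\label{lem:split}
We have $A(v_t)\le1/(s(t-t_1))$. If $A(x_t)\le A'$ on $[t_1,t_2]$, then $U_j(y_t)\le U_j(\xi')$ for all $j$ and all $t\in[t_1,t_2]$.
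\end{lemma}

\begin{proof}
By~\eqref{eq:ck} and the Cauchy-Schwarz inequality,
\[
\frac d{dt}A(v_t)=-\sum_zh_zq_zv_t(z)\le-s\sum_zq_z^2v_t(z)\le-sA(v_t)^2 .
\]
This gives the first claim.

For the second, let $\Delta=U(\xi')-U(y_t)$. Then $\Delta\ge0$ at time $t_1$, and $\Delta_0\ge0$ on $[t_1,t_2]$. For $j\ge1$, $U_j(y_t)$ satisfies~\eqref{eq:uj}. Moreover, by (P3),
\[
(M(\gamma_t)U(\xi'))_j=(\gamma_t-\gamma')(M'U(\xi'))_j\le0 .
\]
Hence $\dot\Delta_j\ge(M(\gamma_t)\Delta)_j$ for $j\ge1$. By (P1) and Gronwall's inequality for $\sup_j\Delta_j^-$, we get $\Delta\ge0$.
\end{proof}

\begin{lemma}\label{lem:absorb}
There is $T_0$ such that every solution in $\MZ$ satisfies $A(x_t)\le A'$ for all $t\ge T_0$.
\end{lemma}

\begin{proof}
Choose $J$ with $\sum_{j>J}w_jU_j(\xi')\le\eta/4$. Let $y\ge0$ satisfy $|y|\le1$ and $A(y)\ge A'-q_0\eta/4$. By~\eqref{eq:mass}, $\sum_jw_j(U_j(\xi')-U_j(y))\ge\eta$. The term $j=0$ contributes at most $\eta/4$, and so do the terms $j>J$ together. Since $q_{k-1}-q_k=q_{k-1}q_kw_k$, it follows that
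\begin{equation}\label{eq:deficit}
\sum_{k\ge1}(q_{k-1}-q_k)\bigl(U_k(\xi')-U_k(y)\bigr)^+\ge c_*:=q_J^2\eta/2 .
\end{equation}

Apply Lemma~\ref{lem:contraction} to $x$ and $\xi'$. By~\eqref{eq:deficit}, $\|x_t-\xi'\|_*$ decreases at rate at least $2sc_*/q_0$ whenever $A(x_t)>A'$. So the total time spent above $A'$ is bounded, uniformly in the initial condition. The same holds for any level $A''\in(A^*,A')$.

Next, $|\frac d{dt}A(x_t)|\le2q_0^2$. So if $A(x_t)$ exceeds $A'$ in an interval of length $L\ge1$, it spends a fixed positive time above $A''$ in that interval. Consequently there is $T(L)$ such that every solution satisfies $A(x_t)\le A'$ on some interval $[t_1,t_1+L]\subset[0,T(L)]$.

Let $t_2=\sup\{t:A(x_\cdot)\le A'\text{ on }[t_1,t]\}$, and suppose that $t_2<\infty$. At time $t_2$ we have $A(x_t)=A'$ and $\frac d{dt}A(x_t)\ge0$. Split $x=y+v$ at time $t_1$. By Lemma~\ref{lem:split}, at time $t_2$ we have $U(y)\le U(\xi')$ and $A'-A(y)=A(v)\le1/(sL)$. So~\eqref{eq:deficit} applies to $y$ if $L$ is large. Subtracting the equation~\eqref{eq:u0} for $\xi'$ from that for $x$, and using~\eqref{eq:ck}, we obtain
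\[
\frac d{dt}A(x_t)\Big|_{t=t_2}=\sum_{k\ge1}c_k\bigl(U_k(v)+U_k(y)-U_k(\xi')\bigr)\le\frac{q_0}{sL}-sc_* .
\]
This is negative for large $L$, a contradiction. Hence $t_2=\infty$, and we may take $T_0=T(L)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stability}}

For two solutions in $\MZ$,~\eqref{eq:mass} gives $\sum_kw_k\delta_k=0$. Since $\sigma\delta_0\ge0$, this implies $\sum_{k\ge1}w_k(\sigma\delta_k)^-=\frac12\|x_t-y_t\|_*$. As $q_{k-1}-q_k\ge q_{\min}^2w_k$, statement (i) follows from~\eqref{eq:diss}.

If $K<\infty$, then $A^*$ exists by continuity of $m$. Also, (A2) forces $q$ to be strictly decreasing, so $\|\cdot\|_*$ is a norm. Hence (i) implies (ii).

Let $K=\infty$. Take $A'$ and $T_0$ as in Lemma~\ref{lem:absorb}, and split $x=y+v$ at time $T_0$. Both $U(y_t)$ and $U(\xi^*)$ lie below $U(\xi')$. By~\eqref{eq:mass}, $\|y_t-\xi'\|_*=\eta+|v_t|$ and $\|\xi^*-\xi'\|_*=\eta$. Hence
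\[
\|x_t-\xi^*\|_*\le2\eta+2|v_t| .
\]
Each attempt succeeds with probability at least $s$. A particle that starts below a given stage makes any given number of attempts in a time that is bounded in probability. So $|v_t|\to0$, uniformly for $x_0$ in a compact set.

Letting $A'\downarrow A^*$, so that $\eta\downarrow0$, we find that $A(x_t)\to A^*$ uniformly on compact sets. Induction on $z$ in~\eqref{eq:mve} now gives $x_t(z)\to\xi^*(z)$ for each $z$. Therefore $|x_t-\xi^*|=2\sum_z(\xi^*(z)-x_t(z))^+\to0$, with the same uniformity. Lyapunov stability follows by applying this to the compact set formed by any sequence that converges to $\xi^*$, and using continuity of the flow on bounded time intervals.

Finally, assume (A2$'$). Use the coordinates $u_j=\sum_{z=j}^{K-1}a_z$ for $j<K$, and $u_K=a_K$. Keep the weights $w_j$ for $j<K$, and put $w_K=1/q_K$. The mass is again $\sum_jw_ju_j$, and now $A=u_0+u_K$. The equations are as follows.
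\begin{itemize}
\item For $1\le j<K$, row $j$ is~\eqref{eq:uj} for the retry limit $K-1$.
\item Row $K$ is $\dot u_K=q_K(\gamma u_{K-1}-u_K)$.
\item Row $0$ is~\eqref{eq:u0} for the retry limit $K-1$, with its first term replaced by $q_0((1-\gamma)A+\gamma u_K)$.
\end{itemize}
The rows $j\ge1$ are nondecreasing in $\gamma$, and the $\gamma$-derivative of row $0$ is at least $-q_0A$. So the Jacobian of the nonlinear system has nonnegative off-diagonal entries, and
\[
\frac{\partial\dot u_0}{\partial u_K}\ge q_0(1-Ae^{-A})>\frac{q_0}2,\qquad\frac{\partial\dot u_0}{\partial u_k}\ge s(q_{k-1}-q_k)>0\quad(0<k<K).
\]
Its $w$-weighted column sums vanish by conservation of mass. The difference of two solutions satisfies $\dot\delta=G\delta$, where $G$ is the average of the Jacobian over the segment between them. So~\eqref{eq:kato} gives exponential decay of $\sum_jw_j|\delta_j|$ as before, and (ii) follows. \qed

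\section{Invariant measure: Existence, uniqueness, and exponential tightness}\label{sec:tight}

From here to the end of Section~\ref{sec:proof}, we take $K=\infty$ and assume (A1)--(A3), except where stated. Fix $\gamma^*<\bg<r'<r$ and $\beta>1$ with $\bg\beta<r'$. If $r=1$, we take $\bg>\Gamma(q_0)$. If $r<1$, then $q_z\to0$. In either case
\begin{equation}\label{eq:ratio}
q_{z+k}\ge c\,(r')^kq_z\qquad\text{for all }z,k\ge0 .
\end{equation}
Let $X_i(t)$ be the stage of particle $i$. Call a time $t$ \emph{bad} if $\Gamma(A(\mu^N_t))>\bg$. There are no bad times if $r=1$.

\begin{lemma}\label{lem:block}
There are $T_0,c_0>0$ such that, for all large $N$ and every initial state,
\[
\PP\bigl([T_0,2T_0]\text{ contains a bad time}\bigr)\le e^{-c_0N}.
\]
\end{lemma}

\begin{proof}
Choose $A'>A^*$ and $\varepsilon>0$ with $\Gamma(A'+\varepsilon)\le\bg$, and take $T_0$ from Lemma~\ref{lem:absorb}. Let $x$ solve~\eqref{eq:mve} with $x_0=\mu^N_0$. It suffices to show that $D_t=|A(\mu_t^N)-A(x_t)|$ stays below $\varepsilon$ on $[0,2T_0]$, except with exponentially small probability.

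Fix $t$. Let $f_u$, $u\le t$, solve the backward equation $\partial_uf_u+L_{\Gamma(A(x_u))}f_u=0$ with $f_t=q$. Then $0\le f_u\le q_0$ and $\ip{\mu_0^N}{f_0}=A(x_t)$. Dynkin's formula for $\ip{\mu_u^N}{f_u}$ gives
\[
D_t\le|M^{(t)}|+C\int_0^tD_u\,du .
\]
Here $M^{(t)}$ is the terminal value of a martingale with jumps at most $q_0/N$ and predictable variation at most $C/N$. By Bernstein's inequality, $M^{(t)}$ is smaller than any fixed constant at all points of a fixed finite grid, except with probability $e^{-cN}$.

Between grid points, $A(x_t)$ is Lipschitz. The oscillation of $A(\mu^N_t)$ there is at most $q_0/N$ times a Poisson variable with mean $Nq_0$ times the mesh. Take the mesh small and apply Gronwall's inequality. None of the constants depends on the initial state.
\end{proof}

\begin{lemma}\label{lem:moment}
For all large $N$ the particle system has a unique invariant law. Under this law $\EE\beta^{X_1}\le C$, with $C$ independent of $N$.
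\end{lemma}

\begin{proof}
Let $g(z)=\beta^z/q_z$. Then $L_\gamma g(z)\le\beta^z(\gamma\beta q_z/q_{z+1}-1)+1$. By the choice of $\beta$ and by~\eqref{eq:ratio},
\[
L_\gamma g(z)\le-c\beta^z+C+C\beta^z\one_{\{\gamma>\bg\}} .
\]
Start all particles at $0$, and let $n(t)=\EE\beta^{X_1(t)}$. The increments of $X_1$ are dominated by Poisson variables. So, by Lemma~\ref{lem:block} and the conditional Cauchy-Schwarz inequality at time $t-T_0$,
\[
\EE\bigl[\beta^{X_1(t)}\one_{\{t\text{ bad}\}}\bigr]\le Ce^{-c_0N/2}\,n(t-T_0),\qquad t\ge T_0 .
\]
Dynkin's formula now gives
\[
0\le\EE g(X_1(t))\le C(1+t)-(c-Ce^{-c_0N/2})\int_0^tn(u)\,du .
\]
For large $N$, the time averages of $n$ are therefore bounded uniformly in $N$, and the same holds for every particle. The Krylov-Bogolyubov argument gives an invariant law with the stated bound. It is unique because the configuration $(0,\dots,0)$ is accessible from every other.
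\end{proof}

Let $\bar P_\tau$ be the semigroup of $L_{\bg}$. Its invariant law is $\bar\pi(z)\propto\bg^z/q_z$, and $\ip{\bar\pi}{\beta^z}<\infty$ by~\eqref{eq:ratio}.

Since $q$ is nonincreasing, two copies of this chain can be coupled so that the lower one has a success whenever the upper one does. They then stay ordered, and they agree after the first success of the upper copy. From stage $z$, the mean time to the first success is $\sum_k\bg^k/q_{z+k}\le C/q_z$. Thus, if $f_0$ is bounded, nonnegative and nondecreasing, then $f_\tau=\bar P_\tau f_0$ is nondecreasing, and
\begin{equation}\label{eq:coupling}
f_\tau(0)\le\ip{\bar\pi}{f_0},\qquad0\le f_\tau(z)-f_\tau(0)\le\frac{C\|f_0\|_\infty}{q_z\tau}.
\end{equation}
We also record the identity
\begin{equation}\label{eq:diffgen}
(L_\gamma-L_{\bg})f_\tau(z)=(\gamma-\bg)\,q_z\bigl(f_\tau(z+1)-f_\tau(0)\bigr).
\end{equation}
Its right-hand side is nonpositive for $\gamma\le\bg$.

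\begin{proposition}\label{prop:tight}
The family $\{\wp^N\}$ is exponentially tight.
\end{proposition}

\begin{proof}
Each $\wp^N$ is tight. So it suffices to find, for given $\eta,M>0$, a stage $J$ such that $\wp^N\{\xi:\xi([J,\infty))\ge\eta\}\le Ce^{-MN}$ for large $N$.

Choose $B$ with $3e(1+B)^{-\eta}\le e^{-M}$. Let $f_0=1+B\one_{[J,\infty)}$ and $f_\tau=\bar P_\tau f_0$. Put
\[
\varepsilon(\tau)=\sup_zq_z\bigl(f_\tau(z+1)-f_\tau(0)\bigr).
\]
By~\eqref{eq:coupling} and~\eqref{eq:ratio}, $\varepsilon(\tau)\le C(1+B)/\tau$. Invariance of $\bar\pi$ gives $f_\tau(z)-1\le B\min\{1,\bar\pi([J,\infty))/\bar\pi(z)\}$. If $r<1$, then $q_z\to0$, and hence $\sup_\tau\varepsilon(\tau)\to0$ as $J\to\infty$. Fix $J$ so large that $B\bar\pi([J,\infty))\le1$ and, if $r<1$,
\begin{equation}\label{eq:epssmall}
T_0\sup_\tau\varepsilon(\tau)\le\min\{1/3,\ c_0/(6M)\}.
\end{equation}

Run the stationary system on $[0,T]$. By Lemma~\ref{lem:moment}, there is $z_N=O(N)$ such that $\max_iX_i(0)\le z_N$ except with probability $e^{-MN}$. By~\eqref{eq:coupling} and~\eqref{eq:ratio}, we can choose $T=e^{O(N)}$ so that $f_T(z)\le3$ for $z\le z_N$. Define
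\[
R_t=N\int_0^t\varepsilon(T-u)\one_{\{u\text{ bad}\}}\,du .
\]
By~\eqref{eq:diffgen} and $f_\tau\ge1$, the process $e^{-R_t}\prod_if_{T-t}(X_i(t))$ is a supermartingale. Markov's inequality gives
\[
\PP\bigl(\mu^N_T([J,\infty))\ge\eta\bigr)\le e^{-MN}+\PP(R_T>N)+(3e)^N(1+B)^{-\eta N}.
\]
The last term is at most $e^{-MN}$. If $r=1$, then $R_T=0$ and we are done.

Let $r<1$. Cut $[0,T]$ into blocks of length $T_0$, and let $\varepsilon_n$ be the supremum of $\varepsilon(T-u)$ over block $n\ge0$. Then $\sum_n\varepsilon_n=O(\log T)=O(N)$. By~\eqref{eq:epssmall}, block $0$ contributes at most $N/3$ to $R_T$. Let $R'$ be the contribution of the odd blocks, or of the even blocks $n\ge2$. By Lemma~\ref{lem:block}, block $n$ contains a bad time with conditional probability at most $e^{-c_0N}$, given the history up to the start of block $n-1$. Using~\eqref{eq:epssmall} again,
\[
\EE e^{3MR'}\le\prod_n\Bigl(1+e^{-c_0N}\bigl(e^{3MNT_0\varepsilon_n}-1\bigr)\Bigr)\le\exp\Bigl(3MNT_0e^{-c_0N/2}\sum_n\varepsilon_n\Bigr)\to1 .
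\]
So $\PP(R'>N/3)\le2e^{-MN}$ for large $N$, and $\PP(R_T>N)\le4e^{-MN}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slotted}]
Here $K\le\infty$. In one slot, particle $i$ moves according to the kernel $\mathrm{Id}+N^{-1}L_{\gamma_i}$, where
\[
\gamma_i=1-\prod_{j\ne i}(1-q_{X_j}/N)=1-e^{-A(\mu^N)}+O(1/N).
\]
The number of particles that move is dominated by a Binomial$(N,q_0/N)$ variable, whose exponential moments are bounded in $N$. The proofs of Lemmas~\ref{lem:block} and~\ref{lem:moment} use only the single-particle transition rates and such bounds on the number of moves. They therefore apply to the slotted system, with sums over slots in place of time integrals.

Hence, for large $N$, there is a unique invariant law, and the laws of the stationary empirical measures are tight. For $K<\infty$ this is immediate. The argument of Lemma~\ref{lem:block}, with the indicator of a stage in place of $q$, gives convergence to~\eqref{eq:mve} on bounded time intervals; see also~\cite{BMP,BL}. So every limit point of these laws is invariant under~\eqref{eq:mve}, and by Theorem~\ref{thm:stability} it is $\delta_{\xi^*}$.

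The invariant law is exchangeable, so asymptotic independence follows. The probability of a success in a slot is $A(\mu^N)e^{-A(\mu^N)}+O(1/N)$, which gives the throughput.
\end{proof}

\section{Properties of the quasipotential}\label{sec:quasi}

\subsection{Small cost connection}

Note that $\xi^*$ has a geometric tail, by~\eqref{eq:ratio}. Also, $\xi^*(z)$ and $q_z$ are both at least $e^{-C(z+1)}$.

\begin{lemma}\label{lem:connect}
Suppose that $\xi_n\to\xi^*$ and $\lim_{J\to\infty}\limsup_{n\to\infty}\sum_{z>J}z\xi_n(z)=0$. Then $\bar V(\xi_n)\to0$.
\end{lemma}

\begin{proof}
Fix a large $J$. Let $\xi=\xi_n$ with $n$ so large that $\varepsilon:=\sum_{z>J}z\xi(z)$ is small and $\xi(z)\ge\xi^*(z)/2$ for $z\le J$. We may assume that $\xi$ has finite support. Indeed, we can move the mass above a stage $J'$ to $0$ and let $J'\to\infty$ at the end, since $\bar V$ is lower semicontinuous and our bounds are uniform in $J'$. We go from $\xi^*$ to $\xi$ in two steps.

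\emph{Step 1: building the tail slowly.} Fix a large $T$. For each $z>J$, take a packet of mass $\xi(z)$ from state $0$ at time $T-\sum_{k<z}1/q_k$. For $k=0,\dots,z-1$ in turn, move it from $k$ to $k+1$ at constant speed in time $1/q_k$. All packets arrive at time $T$. Their total attempt rate $A^p_t$ satisfies
\[
A_t^p\le q_0\varepsilon,\qquad\int_0^TA^p_t\,dt\le\varepsilon .
\]
The remaining mass $y_t$ starts from $\xi^*$. It loses each packet from state $0$ when that packet departs. Otherwise it follows $\dot y=L_{\gamma_t}^*y$, with $\gamma_t=\Gamma(A(y_t)+A_t^p)$.

Thus $y$ solves~\eqref{eq:mve} with a source of norm at most $CA^p_t$, and with jumps of total size at most $\varepsilon$. As long as $y\ge0$, Lemma~\ref{lem:contraction} gives $\|y_t-\xi^*\|_*\le C\varepsilon$, with $C$ independent of $T$. Hence
\[
|A(y_t)-A^*|+|\gamma_t-\gamma^*|\le C\varepsilon .
\]
The equation for $y_t(0)$ then gives $|y_t(0)-\xi^*(0)|\le C\varepsilon$, so $y$ does stay nonnegative.

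For $z\ge1$, the ratios $\alpha_z=y_t(z)/\xi^*(z)$ start at $1$ and satisfy $\dot\alpha_z=q_z((\gamma_t/\gamma^*)\alpha_{z-1}-\alpha_z)$. By induction on $z$,
\[
(1-C\varepsilon)^{z+1}\le\alpha_z\le(1+C\varepsilon)^{z+1}.
\]
In particular, $\sum_z(1+z)^2|y_T(z)-\xi^*(z)|\le C\varepsilon$.

The function $\ell$ is convex and homogeneous of degree one, hence subadditive. So we may bound the cost of each component separately, and $y$ costs nothing. One move of a packet of mass $\xi(z)$ costs at most
\[
\xi(z)\Bigl(1+\int_0^1\log\frac{2}{(1-u)\gamma^*}\,du\Bigr)\le C\xi(z).
\]
The total cost of Step 1 is therefore at most $C\varepsilon$. It ends at $\psi=y_T+\xi\one_{(J,\infty)}$.

\emph{Step 2: a fast correction.} Let $d=\xi-\psi$. Then $d(z)\le0$ for $z>J$, and
\[
\theta:=\sum_z(1+z)^2|d(z)|\le C\varepsilon+\sum_{z>J}(1+z)^2\xi^*(z)+\sum_{z\le J}(1+z)^2|\xi(z)-\xi^*(z)| .
\]
Move linearly from $\psi$ to $\xi$ in time $\theta$. Use the flux $d^-(z)/\theta$ on the edge $(z,0)$, the flux $\sum_{k>z}d^+(k)/\theta$ on the edge $(z,z+1)$ for $z<J$, and no other flux.

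At time $u\theta$, $0\le u\le1$, the mass at any stage $z$ is at least $(1-u)d^-(z)$. For $z\le J$ it is also at least $e^{-C(z+1)}$. In particular, the collision probability stays away from $0$ and $1$. So each unit of mass that leaves stage $z$ costs at most $\log(1/\theta)+C(z+1)$, and the terms $\rho_e$ in~\eqref{eq:S} add at most $q_0\theta$. The cost of Step 2 is thus at most $C\theta(1+\log(1/\theta))$.

Letting $n\to\infty$ and then $J\to\infty$ sends both $\varepsilon$ and $\theta$ to $0$.
\end{proof}

\subsection{Comparison of the two quasipotentials}

\begin{lemma}\label{lem:VW}
We have $\bar V\le W$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a trajectory of finite cost on $(-\infty,0]$ with $\varphi_t\to\xi^*$ as $t\to-\infty$. Put $\xi_n=\varphi_{-n}$ and $S_n=S_{(-\infty,-n]}(\varphi)$, so that $S_n\to0$.

By Lemma~\ref{lem:block} and the lower bound in Proposition~\ref{prop:path}(a), a trajectory of duration $2T_0$ that ends in the open set $\{\Gamma(A(\cdot))>\bg\}$ costs at least $c_0$. So, once $S_n<c_0$, we have $\Gamma(A(\varphi_t))\le\bg$ for all $t\le-n$.

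Let $f_0\ge1$ be bounded and nondecreasing. Apply~\eqref{eq:fenchel} on $[-n-T,-n]$ with $p_t=\log\bar P_{-n-t}f_0$. By~\eqref{eq:diffgen} the integrand is nonpositive. Letting $T\to\infty$ and using~\eqref{eq:coupling}, we obtain
\[
\ip{\xi_n}{\log f_0}\le S_n+\log\ip{\bar\pi}{f_0}.
\]
By monotone convergence this holds for $f_0(z)=\beta^{(z-J)^+}$. For this choice $\ip{\bar\pi}{f_0}\to1$ as $J\to\infty$. Since $z\le2(z-J)$ for $z\ge2J$, the sequence $\xi_n$ satisfies the hypotheses of Lemma~\ref{lem:connect}. Hence $\bar V(\xi_n)\to0$.

Fix $n$, and take $\zeta_k\to\xi_n$ with $V(\zeta_k)\to\bar V(\xi_n)$. By Proposition~\ref{prop:path}(c), there are trajectories from $\zeta_k$ whose endpoints converge to $\varphi_0$, and whose costs are asymptotically at most $S_{[-n,0]}(\varphi)$. So $\bar V(\varphi_0)\le\bar V(\xi_n)+S_{[-n,0]}(\varphi)$. Now let $n\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ldp}}\label{sec:proof}

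Existence and uniqueness of $\wp^N$ follow from Lemma~\ref{lem:moment}. By Proposition~\ref{prop:tight}, every subsequence of $\{\wp^N\}$ has a further subsequence that satisfies the LDP with some good rate function $I$; see~\cite{Puh}. We show that $I=W=\bar V$.

The measure $\wp^N$ is the mixture, under $\wp^N$, of the laws of $\mu^N_T$. These laws satisfy the LDP along every convergent sequence of initial conditions, by Proposition~\ref{prop:path}(a). The LDP for exponentially tight mixtures~\cite{Big} therefore gives, for every $T>0$,
\begin{equation}\label{eq:inv}
I(\xi)=\min\{I(\varphi_{-T})+S_{[-T,0]}(\varphi):\ \varphi_0=\xi\}.
\end{equation}
The minimum is attained by Proposition~\ref{prop:path}(b).

\emph{The bound $I\le\bar V$.} The function $I$ vanishes somewhere, and by~\eqref{eq:inv} it is nonincreasing along~\eqref{eq:mve}. Theorem~\ref{thm:stability} and lower semicontinuity give $I(\xi^*)=0$. So $I\le V$ by~\eqref{eq:inv}, and hence $I\le\bar V$.

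\emph{The bound $W\le I$.} Let $I(\xi)<\infty$. Iterating~\eqref{eq:inv} with $T=1$ gives a trajectory $\varphi$ on $(-\infty,0]$ with $\varphi_0=\xi$ and
\[
I(\varphi_{-n})+S_{[-n,0]}(\varphi)=I(\xi)\qquad\text{for all }n .
\]
Thus $S_{(-\infty,0]}(\varphi)\le I(\xi)$. By~\eqref{eq:inv}, $\varphi$ stays in the compact set $\mathcal K=\{I\le I(\xi)\}$.

For fixed $L$, the cost of $\varphi$ on $[t-L,t]$ tends to $0$ as $t\to-\infty$. By Proposition~\ref{prop:path}(b), every limit point of $\varphi_t$ is then the value at time $L$ of a solution of~\eqref{eq:mve} started in $\mathcal K$. Since $L$ is arbitrary, Theorem~\ref{thm:stability} shows that $\varphi_t\to\xi^*$. So $W(\xi)\le I(\xi)$.

With Lemma~\ref{lem:VW}, we get $W\le I\le\bar V\le W$. The limit does not depend on the subsequence, and the LDP follows. If $I(\xi)=0$, the trajectory above solves~\eqref{eq:mve} and stays in $\mathcal K$, so $\xi=\xi^*$ by Theorem~\ref{thm:stability}.

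Finally, let $q_z=q_0b^{-z}$ and $p(z)=\frac12(\log b)\min(z,k)^2$. Then $e^{-p}L_\gamma e^p\le q_0\sqrt b$, uniformly in $k$. Apply~\eqref{eq:fenchel} and let $k\to\infty$. This shows that $V(\xi)<\infty$ implies $\sum_zz^2\xi(z)<\infty$. Take $\nu\in\MZ$ with finite first moment and infinite second moment, and let $\xi_n=(1-1/n)\xi^*+\nu/n$. Then $V(\xi_n)=\infty$, while $W(\xi_n)=\bar V(\xi_n)\to0$ by Lemma~\ref{lem:connect}. \qed

\section{The counterexample}\label{sec:counter}

We now prove Proposition~\ref{prop:counter}. Let $v=2$ on $[0,2/3)$ and $v=1$ on $[2/3,1]$, so that $q_z=c\,v_z$ with $v_z=v(z/n)$. Fix $\kappa>0$. For large $n$, let $A$ be the larger root of $nAe^{-A}=\kappa$. Since $m(A)$ is proportional to $1/c$, we can choose $c$ so that $A^*=A$.

Put $\gamma=1-e^{-A}$ and $\pi_z=\gamma^z/\sum_{k<n}\gamma^k$. As $n\to\infty$, we have $A\to\infty$ and $n(1-\gamma)=\kappa/A\to0$. Hence $\gamma^n\to1$ and $n\pi_z\to1$, uniformly in $z$.

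We look for a solution $\xi^*(z)\alpha_ze^{c\zeta t/n}$ of the linearisation of~\eqref{eq:mve} at $\xi^*$. Let $\bar\alpha=\sum_z\pi_z\alpha_z$. The perturbation of the attempt rate has amplitude $A\bar\alpha$. That of the collision probability therefore has amplitude $e^{-A}A\bar\alpha=\kappa\bar\alpha/n$. Dividing row $z$ of the linearised equation by $q_z\xi^*(z)=A\pi_z$, we get
\begin{align}
\Bigl(1+\frac\zeta{nv_z}\Bigr)\alpha_z&=\alpha_{z-1}+\frac{\kappa\bar\alpha}{n\gamma},\qquad1\le z<n,\label{eq:rec}\\
\Bigl(1+\frac\zeta{nv_0}\Bigr)\alpha_0&=\gamma^n\alpha_{n-1}+\Bigl(1-\gamma^n-\frac\kappa{n\pi_0}+\frac{\kappa\gamma^{n-1}}n\Bigr)\bar\alpha .\label{eq:bc}
\end{align}

Treat $\alpha_0$ and $\bar\alpha$ as the unknowns, and solve~\eqref{eq:rec} for the other $\alpha_z$. Let $\theta(y)=\int_0^ydu/v(u)$ and $\tau=\theta(1)=2/3$. Uniformly in $z$, and locally uniformly in $\zeta$, we find $\alpha_z=\alpha(z/n)+o(|\alpha_0|+|\bar\alpha|)$, where
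\[
\alpha(y)=\alpha_0e^{-\zeta\theta(y)}+\kappa\bar\alpha\int_0^ye^{-\zeta(\theta(y)-\theta(u))}\,du .
\]
The definition of $\bar\alpha$ and~\eqref{eq:bc} form a $2\times2$ linear system for $(\alpha_0,\bar\alpha)$. It converges to the system
\[
\bar\alpha=\int_0^1\alpha(y)\,dy,\qquad\alpha_0=\alpha(1)-\kappa\bar\alpha .
\]
So its determinant, which is analytic in $\zeta$, converges locally uniformly to
\[
F_\kappa(\zeta)=(1-e^{-\zeta\tau})(1-\kappa E_2)-\kappa E_1(E_3-1),
\]
where
\[
E_1=\int_0^1e^{-\zeta\theta(y)}dy,\qquad E_2=\int_0^1\!\!\int_0^ye^{-\zeta(\theta(y)-\theta(u))}\,du\,dy,\qquad E_3=\int_0^1e^{-\zeta(\tau-\theta(u))}du .
\]

The function $F_0$ has a simple zero at $\zeta_0=2\pi i/\tau=3\pi i$. At this point $E_3=\overline{E_1}$. The speed $v$ equals $2$ for $\theta<\tau/2$ and $1$ for $\theta>\tau/2$. Changing variables to $\theta$ therefore gives
\[
E_1(\zeta_0)=\int_0^{\tau}e^{-\zeta_0\theta}d\theta+\int_0^{\tau/2}e^{-\zeta_0\theta}d\theta=\frac2{3\pi i}.
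\]
By the implicit function theorem, $F_\kappa$ has a zero $\zeta(\kappa)$ near $\zeta_0$, and
\[
\operatorname{Re}\zeta'(0)=\frac{|E_1|^2-\operatorname{Re}E_1}\tau=\frac2{3\pi^2}>0 .
\]
Fix $\kappa>0$ so small that $\operatorname{Re}\zeta(\kappa)>0$. By Hurwitz's theorem, for all large $n$ the determinant has a zero with positive real part. So the linearisation has an eigenvalue with positive real part. The eigenvector has total mass zero, because mass is conserved and the eigenvalue is nonzero. Thus $\xi^*$ is linearly unstable within $\MZ$.

A solution that converges to $\xi^*$ eventually lies in the local centre-stable manifold, which has positive codimension. The time-one map is a local diffeomorphism, so the initial conditions of such solutions form a null set. Since $\xi^*$ is the only equilibrium, the other solutions do not converge. \qed

\end{document}
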